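\documentclass[letterpaper]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Affine Mutation Classes and the Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Seven proved that a connected diagram is mutation-equivalent to an extended Dynkin diagram exactly when it has an admissible semipositive quasi-Cartan companion of corank $1$ and avoids eight series of subdiagrams. We give a short proof of this theorem for all skew-symmetrizable matrices. The main point is that a diagram with these properties which contains a non-oriented cycle or an edge of weight $4$ is assembled from a triangulated annulus and triangulated polygons. As a result, none of the excluded diagrams has to be mutated.
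\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

One list of Dynkin graphs describes finite type both for Kac-Moody algebras and for cluster algebras \cite{K,CAII}, although the former are built from symmetrizable matrices and the latter from skew-symmetrizable matrices taken up to mutation. Barot, Geiss and Zelevinsky \cite{BGZ} linked the two kinds of matrices by means of quasi-Cartan companions, and Seven \cite{S} carried this link over to affine type. The purpose of this paper is to give a simpler proof of Seven's theorem.

We describe the theorem briefly; precise definitions are in Section~\ref{sec:def}. A skew-symmetrizable matrix is represented by a weighted directed graph, its diagram. A quasi-Cartan companion is a symmetric bilinear form obtained by choosing a sign for each edge, and it is admissible if the signs tell the oriented cycles from the non-oriented ones. The theorem says that the mutation classes of extended Dynkin diagrams consist of the connected diagrams which have an admissible semipositive companion of corank $1$ and contain no member of eight explicit series (Theorem~\ref{th:main}). We call the members of these series critical.

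The difficulty is to show that these conditions survive a mutation at a vertex $k$. In \cite{S} this takes two long case analyses. The first \cite[Lemma~5.2]{S} goes through the number and the weights of the edges joining $k$ to a cycle. The second \cite[Lemma~5.3]{S} goes through the eight series and the ways of attaching $k$ to each of them.

We describe instead what a diagram without critical subdiagrams looks like. It has at most one non-oriented cycle or edge of weight $4$. If it has one, then it is the diagram of a triangulated annulus with diagrams of triangulated polygons attached, all by the same rule (Theorem~\ref{th:standard}). In this picture most mutations are flips. The others are handled by shrinking the cycle to an edge and applying Bessel's inequality, and admissibility follows from a parity count. The critical diagrams enter only once, as the obstructions to the picture. At the end we recognize the mutation classes by their Weyl groups, so no mutation sequences are needed for the exceptional types.

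Apart from standard facts on Cartan matrices and flips, we use only the finite type classification of Fomin and Zelevinsky. As in \cite{S}, it serves to produce an edge of weight $4$. No statement of \cite{S} is assumed, but several of its ideas are kept: the plan of proving mutation invariance first, the uniqueness of the non-oriented cycle \cite[Propositions~4.2 and~4.3]{S}, the count of signs around a vertex joined to a cycle \cite[Lemma~4.6]{S}, and the normal form reached at the end of \cite[Section~5.1]{S}. Mutation of companions is due to \cite{BGZ}; we use it in the form of partial reflections, as in \cite{FLST}. The diagrams of polygons and annuli are described in \cite{CCS,BV,FST,B}. Our attaching rule is, up to a factor, the vector of shear coordinates of the closed curve in the annulus; compare \cite{FTh,FT}.

Some parts of the theorem have since been treated by other methods. Admissible companions exist throughout the mutation class of any acyclic diagram \cite{S2}; see also \cite{ST}. The classes of types $B^{(1)}$, $C^{(1)}$ and $D^{(1)}$ are listed in \cite{H}. Diagrams of affine type with an edge of weight $4$ are studied in \cite{GK,FT}, and Reading, Rupel and Stella determined their shape (see \cite[Theorem~3.1]{RS}). We use none of these results, and we are not aware of a second proof of the full equivalence.

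Section~\ref{sec:def} fixes the notation and lists the facts we quote. The results are stated in Section~\ref{sec:main-th}. Section~\ref{sec:pre} contains the lemmas, and Section~\ref{sec:proof} completes the proofs.

\section{Basic Definitions}
\label{sec:def}

Let $B$ be a \emph{skew-symmetrizable} integer matrix: $DB$ is skew-symmetric for some $D=\operatorname{diag}(d_i)$ with positive integers $d_i$. Its \emph{diagram} $\Gamma=\Gamma(B)$ has an arrow $i\to j$ of \emph{weight} $|B_{ij}B_{ji}|=B_{ij}^2d_i/d_j$ whenever $B_{ij}>0$. Subdiagrams are always induced, and we often identify them with their vertex sets. A \emph{cycle} is a subdiagram whose underlying graph is a cycle of length at least $3$. The product of the weights along a cycle is a perfect square. A diagram is \emph{simply-laced} if all its weights are $1$.

We work with the skew-symmetric matrix $(b_{ij})=D^{1/2}BD^{-1/2}$, so that $b_{ij}=\sqrt w$ for an arrow $i\to j$ of weight $w$. The \emph{mutation} $\mu_k$ reverses the arrows at $k$, replaces $b_{ij}=-b_{ji}$ by
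\[
b'_{ij}=b_{ij}+b_{ik}b_{kj}\qquad\text{whenever } i\to k\to j,
\]
and changes nothing else. It is an involution, and it preserves $D$ and connectedness.

A \emph{quasi-Cartan companion} of $B$ is a matrix $A$ with $DA$ symmetric, $A_{ii}=2$, and $|A_{ij}|=|B_{ij}|$ for $i\ne j$. It is \emph{semipositive} if $DA$ is positive semidefinite. We identify $A$ with the symmetric matrix $(a_{ij})=D^{1/2}AD^{-1/2}$, which is congruent to $DA$. Thus a companion is a choice of signs $a_{ij}=a_{ji}=\pm b_{ij}$ on the edges, and we may speak of companions of $\Gamma$. We write $a_{ij}=(v_i,v_j)$, where $(v_i)$ is a basis of a real vector space $V$ with a symmetric bilinear form. A \emph{sign change} replaces some $v_i$ by $-v_i$.

\begin{definition}
\label{def:admissible}
A cycle is \emph{balanced} if the product of the numbers $-a_{ij}$ over its edges is positive. It is \emph{correct} if it is either non-oriented and balanced, or oriented and unbalanced. The companion is \emph{admissible} if all cycles are correct. A \emph{semi-affine diagram} is a connected diagram together with an admissible semipositive companion of corank $1$.
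\end{definition}

\noindent
Sign changes do not affect these notions. Let $s_k$ be the reflection $v\mapsto v-(v,v_k)v_k$. The \emph{mutation of $A$ at $k$} is the Gram matrix of the basis obtained by replacing $v_i$ with $s_kv_i$ for every $i$ with $i\to k$. Two successive mutations at $k$ apply $s_k$ to all $v_i$ with $i\neq k$, so they return $A$ up to a sign change.

\begin{definition}
\label{def:ring}
A \emph{ring} is a simply-laced non-oriented cycle, or an edge of weight $4$, which we regard as two parallel arrows. Let $X$ be a ring in $\Gamma$ and let $u\notin X$.
\begin{enumerate}
\item[(i)] $u$ is an \emph{ear} of weight $w$ on an arrow $i\to j$ of $X$ if the edges between $u$ and $X$ are exactly $j\to u\to i$, both of weight $w$.
\item[(ii)] $u$ is a \emph{hub} of weight $w$ if the edges between $u$ and $X$ are exactly an arrow from $u$ to each source of $X$ and an arrow from each sink of $X$ to $u$, all of weight $w$.
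\end{enumerate}
A vertex of $\Gamma$ is \emph{ordinary} for $X$ if it lies in $X$, or has no neighbor in $X$, or is an ear of weight $1$.
\end{definition}

\noindent
An ear on $i\to j$ is a hub if and only if $X$ has no source or sink other than $i,j$. If $k$ is ordinary for $X$, the mutation rule shows at once that
\begin{equation}
\label{eq:Xk}
X_k=\begin{cases}
X-k&\text{if $k\in X$ is neither a source nor a sink of $X$,}\\
X+k&\text{if $k$ is an ear,}\\
X&\text{otherwise}
\end{cases}
\end{equation}
is a ring in $\mu_k(\Gamma)$, and that $k$ is ordinary for $X_k$. The first two cases are inverse to each other.

\begin{definition}
\label{def:critical}
A \emph{tail starting at $p_1$} consists of a simply-laced path $p_1,\dots,p_m$, with $m\ge1$ and any orientation, and one of the following ends, joined to the path only at $p_m$:
\begin{enumerate}
\item[(T1)] a vertex $c$, joined to $p_m$ by an edge of weight $2$ or $3$;
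\item[(T2)] two non-adjacent vertices $c_1,c_2$, joined to $p_m$ by edges of weight $1$;
\item[(T3)] a simply-laced oriented cycle $c_1,\dots,c_s$, where $p_m$ is joined only to $c_1,c_2$ and forms with them a simply-laced oriented triangle.
\end{enumerate}
A \emph{critical diagram} consists of a ring $X$ and one of the following:
\begin{enumerate}
\item[(C1)] a tail with no edge of weight $3$, in which $p_1$ is an ear of weight $1$ and no other vertex is adjacent to $X$;
\item[(C2)] an ear of weight $2$ which is not a hub;
\item[(C3)] two non-adjacent ears of weight $1$ on the same arrow which are not hubs.
\end{enumerate}
\end{definition}

\noindent
These are exactly the eight series of \cite[Figure~5]{S}. In the notation used there, (C2) is $\check B^{(1)}_n(r)$, (C3) is $\check D^{(1)}_n(r)$, and (C1) comprises the other six:
\[
\begin{array}{l|ccc}
&\text{(T1)}&\text{(T2)}&\text{(T3)}\\ \hline
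\rule{0pt}{13pt}X\text{ an edge}&\check B^{(4)}_n&\check D^{(4)}_n&\check D^{(4)}_n(m,r)\\[2pt]
X\text{ a cycle}&\check B^{(1)}_n(m,r)&\check D^{(1)}_n(m,r)&\check D^{(1)}_n(m,r,s)
\end{array}
\]

Next consider a triangulation of a polygon, or of an annulus with marked points on both boundary circles. Its diagram has the arcs as vertices. Each triangle contributes an arrow $i\to j$ whenever the arc $j$ follows the arc $i$ clockwise along its boundary.

A \emph{branch with root $u$} is the diagram of a triangulated polygon in which one side $u$ is counted as an additional arc. Removing the triangle on $u$ gives a recursive description. A branch consists of $u$ and at most two smaller branches. If there is one, $u$ is joined to its root by an edge of weight $1$. If there are two, $u$ and their roots form a simply-laced oriented triangle. There are no further edges.

In a triangulated annulus, call an arc \emph{bridging} if it joins the two boundary circles. Two consecutive bridging arcs are sides of a triangle. Its third side is a boundary segment, or an arc cutting off a polygon. The arrow between the two bridging arcs goes one way or the other around the annulus according to the circle on which this third side ends, and both circles occur. So the bridging arcs form a ring, and it is the only ring of the diagram. The diagrams of annuli are therefore precisely the rings with branches attached by their roots, the roots being ears of weight $1$ on distinct arrows. We enlarge this class by allowing hubs as roots.

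\begin{definition}
\label{def:standard}
A diagram $\Gamma$ is \emph{standard} with respect to a ring $X$ if
\begin{enumerate}
\item[(i)] each component of $\Gamma-X$ is a branch whose root is its only vertex adjacent to $X$, and
\item[(ii)] the roots which are not hubs are ears of weight $1$ on distinct arrows.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,shorten >=2pt,shorten <=2pt,
dot/.style={circle,fill,inner sep=1.3pt}]
\node[dot] (s) at (0,0) {};
\node[dot] (p) at (1.6,1) {};
\node[dot] (q) at (1.6,-1) {};
\node[dot] (t) at (3.2,0) {};
\node[dot,label=above:$u$] (u) at (1.6,0) {};
\node[dot,label=above:$e$] (e) at (0,1) {};
\node[dot] (c) at (-1.3,1) {};
\draw[->,very thick] (s)--(p);
\draw[->,very thick] (p)--(t);
\draw[->,very thick] (s)--(q);
\draw[->,very thick] (q)--(t);
\draw[->] (t)--(u);
\draw[->] (u)--(s);
\draw[->] (p)--(e);
\draw[->] (e)--(s);
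\draw[->] (e)--(c);
\end{tikzpicture}
\caption{A standard diagram with its ring (bold), a hub $u$ and an ear $e$}
\label{fig:standard}
\end{figure}

A \emph{Dynkin diagram} is an orientation of one of the weighted trees $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$; the types $B_n$ and $C_n$ give the same tree. An \emph{extended Dynkin diagram} is a ring (type $A_n^{(1)}$) or an orientation of one of the weighted trees $B_n^{(1)}$ $(n\ge3)$, $C_n^{(1)}$ $(n\ge2)$, $D_n^{(1)}$ $(n\ge4)$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$. We quote the following facts.

\begin{enumerate}
\item[(F1)] \cite[Chapters~4 and~6]{K} The companions of a weighted tree, which all agree up to sign changes, are positive definite if and only if the tree is Dynkin. The $s_i$ then generate the Weyl group of the tree, and this reflection group determines the tree. For an extended Dynkin diagram of type $Y_n^{(1)}$, the companion with $a_{ij}\le0$ for $i\ne j$ is semipositive of corank $1$, and on the quotient of $V$ by the radical the $s_i$ generate the Weyl group of type $Y_n$.
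\item[(F2)] \cite[Propositions~3.8 and~4.8]{FST} In a polygon or an annulus, the flip of an arc $k$ changes the diagram by $\mu_k$, and any two triangulations are related by flips. (To apply this to a branch, glue a triangle to the side $u$.)
\item[(F3)] \cite[Theorem~8.6]{CAII} If all weights in the mutation class of a connected diagram are at most $3$, then the class contains a Dynkin diagram.
\end{enumerate}

\section{Main Results}
\label{sec:main-th}

The theorem to be proved is \cite[Theorem~3.1]{S}.

\begin{theorem}[Seven]
\label{th:main}
For a skew-symmetrizable matrix $B$ with connected diagram, the following are equivalent.
\begin{enumerate}
\item[(1)] The mutation class of $\Gamma(B)$ contains an extended Dynkin diagram.
\item[(2)] $B$ has an admissible semipositive quasi-Cartan companion of corank $1$, and $\Gamma(B)$ has no critical subdiagram.
\end{enumerate}
\end{theorem}

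We deduce it from the next statement, which replaces the list of excluded subdiagrams by a construction.

\begin{theorem}
\label{th:standard}
A semi-affine diagram has no critical subdiagram if and only if it either contains no ring or is standard.
\end{theorem}

\section{Preliminary results}
\label{sec:pre}

The first two lemmas do not involve companions.

\begin{lemma}
\label{lem:flip}
Let $\Gamma$ be standard with respect to $X$, and let $k$ be ordinary. Then $\mu_k(\Gamma)$ is standard with respect to $X_k$. If $k\in X$, every hub of $X$ becomes a hub of $X_k$ of the same weight.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $X$, the branches whose roots are not hubs, and the branch of $k$ if $k$ is a root. If one ear on an arrow is a hub, then so are all ears on that arrow. Hence the roots in $\Sigma$ are ears of weight $1$ on distinct arrows, and $\Sigma$ is the diagram of an annulus. All roots outside $\Sigma$ are hubs.

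If $k\notin\Sigma$, then $\mu_k$ is a flip inside one branch and changes nothing else. If $k\in\Sigma$, then $\mu_k(\Sigma)$ is again the diagram of an annulus, and its ring must be $X_k$. It remains to look at the hubs outside $\Sigma$. If $k$ is not a source or sink of $X$, they are not adjacent to $k$, and $X_k$ has the same sources and sinks as $X$. So they remain hubs.

Suppose that $k$ is a source of $X$; the case of a sink is symmetric. All arrows of $\Gamma$ leaving $k$ belong to $X$, so outside $\Sigma$ only the edges between hubs and $X$ can change. Let $o(x)$ be the number of arrows of $X$ leaving $x$. A vertex $u$ is a hub of weight $w$ exactly when
\[
b_{ux}=\sqrt w\,(o(x)-1)\qquad\text{for all }x\in X.
\]
For $x=k$, the mutation changes the sign of both sides. For $x\ne k$, it adds $\sqrt w$ to both sides for each arrow $k\to x$. So the condition is preserved.
\end{proof}

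\begin{lemma}
\label{lem:tail}
Let $P$ be a connected diagram in which all cycles are oriented and all weights are at most $3$, and let $u\in P$. Then $P$ is a branch with root $u$ if and only if it contains no tail starting at $u$.
\end{lemma}

\begin{proof}
By the recursive description, a branch contains no tail with $m=1$ starting at its root. Deleting the root from a longer tail gives a tail starting at the root of a smaller branch. So there is no such tail at all, by induction.

Conversely, suppose that no tail starts at $u$. If $P$ is not simply-laced, take a shortest path $u=p_1,\dots,p_m$ to a vertex lying on an edge $\{p_m,c\}$ of weight $w>1$. By minimality the path is simply-laced, and the only other possible edge from $c$ to the path is an edge of weight $1$ to $p_{m-1}$. That edge is absent because $w$ is not a square. We obtain a tail (T1), so $P$ is in fact simply-laced.

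The neighbors of $u$ are pairwise adjacent, since there is no tail (T2). All triangles are oriented, so $u$ has at most one incoming and at most one outgoing arrow. If $u$ has one neighbor $c_1$, put $P_1=P-u$. If it has two neighbors $c_1,c_2$, delete $u$ and the edge $\{c_1,c_2\}$. This leaves two components $P_1\ni c_1$ and $P_2\ni c_2$, because a shortest remaining path from $c_2$ to $c_1$ would give a tail (T3). A tail in $P_i$ starting at $c_i$ would extend to a tail starting at $u$. By induction each $P_i$ is a branch with root $c_i$, and so $P$ is a branch with root $u$.
\end{proof}

We turn to the consequences of semipositivity.

\begin{lemma}
\label{lem:radical}
Let $A$ be a semipositive companion of corank $1$, not necessarily admissible. Let $X$ be a balanced cycle or an edge of weight at least $4$. Then $X$ is a simply-laced cycle or an edge of weight $4$, and the radical is spanned by a vector $\delta=\sum_{x\in X}\pm v_x$. In particular there is at most one such $X$.
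\end{lemma}

\begin{proof}
After sign changes we have $a_{ij}<0$ on all edges of $X$. Put $\delta=\sum_{x\in X}v_x$. Then $(\delta,\delta)=2\sum_e(1-\sqrt{w_e})$ for a cycle with weights $w_e$, and $(\delta,\delta)=4-2\sqrt w$ for an edge of weight $w$. Semipositivity forces the stated weights and $(\delta,\delta)=0$. An isotropic vector of a semidefinite form lies in the radical.
\end{proof}

Thus a semi-affine diagram contains at most one ring $X$. \emph{All its other cycles are oriented, and all its other edges have weight at most $3$.} We call the components of $\Gamma-X$ its \emph{arms}.

Let $Z$ be a cycle in any diagram, and let $k\notin Z$ be a vertex whose neighbors in $Z$ do not all lie on one edge of $Z$. These neighbors cut $Z$ into $m\ge2$ paths. Each path forms a cycle with $k$, which we call a \emph{sector}. In an oriented sector one arrow enters $k$ and one leaves it. This gives the following observation.
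\begin{enumerate}
\item[($*$)] If all sectors are oriented, then $m$ is even and $Z$ is non-oriented. The sources of $Z$ are its vertices $z$ with $k\to z$, and the sinks are those with $z\to k$.
\end{enumerate}

\begin{lemma}
\label{lem:arms}
In a semi-affine diagram with ring $X$, each arm has exactly one vertex adjacent to $X$. This vertex, the \emph{root} of the arm, is an ear or a hub.
\end{lemma}

\begin{proof}
Let $u\notin X$ be adjacent to $X$. Since $(v_u,\delta)=0$, it has at least two neighbors in $X$, and if it has exactly two, the two weights are equal. If the neighbors lie on one edge, they form an oriented triangle with $u$, so $u$ is an ear. Otherwise ($*$) applies. In each sector the two weights at $u$ are at most $3$ and their product is a square, so they are equal. Hence $u$ is a hub.

Suppose that an arm has two vertices adjacent to $X$. Take a shortest path $Q$ in the arm between two such vertices $u,u'$, named so that $u$ is an ear if one of them is. Let $x$ be any neighbor of $u$ in $X$. There is a path in $X$ from $x$ to a neighbor of $u'$ which avoids the other neighbors of $u$. Indeed, if $u$ is an ear with neighbors $x,y$, then $X-y$ is connected and contains a neighbor of $u'$; otherwise $u$ and $u'$ are both hubs, and $x$ itself is adjacent to $u'$. A shortest such path forms a cycle with $Q$, and this cycle is oriented. So the first edge of $Q$ determines the direction of the edge $\{x,u\}$, independently of $x$. This is impossible, because $u$ has arrows both to and from $X$.
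\end{proof}

\begin{lemma}
\label{lem:bessel}
In a semi-affine diagram with ring $X$, let $u$ be a root of weight $w$, and let $x\in X$ be adjacent to $u$.
\begin{enumerate}
\item[(i)] If $u$ is not a hub, then $w\le2$.
\item[(ii)] Suppose that the arm of $u$ contains a tail $T$ starting at $u$. Then $w=1$, the tail has no edge of weight $3$, and the weights of the other roots adjacent to $x$ have sum $w'\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\ne x$ be another neighbor of $u$ in $X$. By Lemma~\ref{lem:radical}, the form is positive definite on the span of the $v_i$ with $i\ne y$. So for pairwise orthogonal non-zero vectors $h_1,\dots,h_t$ in the span of the $v_i$ with $i\ne x,y$, Bessel's inequality is strict:
\begin{equation}
\label{eq:bessel}
\sum_{l=1}^t\frac{(v_x,h_l)^2}{(h_l,h_l)}<(v_x,v_x)=2.
\end{equation}

(i) Here $X$ is a cycle and $u$ is an ear on $\{x,y\}$. Let $z\ne y$ be the second neighbor of $x$ in $X$. For the vectors $v_u,v_z$, inequality \eqref{eq:bessel} reads $w/2+1/2<2$.

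(ii) After sign changes, $a_{ij}<0$ on all edges of $T$, except that in case (T3) admissibility forces $a_{c_1c_2}=1$. Put $h=v_{p_1}+\dots+v_{p_m}+g$. Here $g=\frac12\sqrt q\,v_c$ in case (T1), where $q$ is the weight of the last edge, and $g=\frac12\sum_i v_{c_i}$ in the other two cases. Then $(v_{p_m},g)=-(g,g)$, so $(h,h)=2-(g,g)$. This equals $1/2$ if $T$ has an edge of weight $3$, and $1$ otherwise. Apply \eqref{eq:bessel} to $h$ and the vectors of the other roots adjacent to $x$; they are orthogonal because they belong to different arms. We get $w/(h,h)+w'/2<2$, which gives all three claims.
\end{proof}

The last lemma locates the only two ways in which admissibility can be lost.

\begin{lemma}
\label{lem:admissible}
Let $\Gamma$ be semi-affine with companion $A$. The mutation $A'$ of $A$ at $k$ is a semipositive companion of $\Gamma'=\mu_k(\Gamma)$ of corank $1$. It is admissible unless $\Gamma$ has a ring $X$ and one of the following holds:
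\begin{enumerate}
\item[(a)] $k$ is an ear of weight greater than $1$ and is not a hub;
\item[(b)] $k$ is an ear of weight $1$, and $\Gamma'-k$ has a non-oriented cycle containing all vertices of $X$.
\end{enumerate}
In case {\rm(a)}, $A'$ is not admissible.
\end{lemma}

\begin{proof}
After sign changes, $a_{ik}\le0$ for all $i\ne k$. The mutation changes the sign of $a_{ik}$ when $i\to k$, subtracts $a_{ik}a_{kj}$ from $a_{ij}$ when $i\to k\to j$, and changes nothing else. If $i\to k\to j$ and $i,j$ are adjacent, the triangle $\{i,k,j\}$ is correct, which means that $-a_{ij}$ has the sign of $b_{ij}$. Therefore
\begin{equation}
\label{eq:signs}
-a_{ij}=b_{ij},\qquad -a'_{ij}=b'_{ij}>b_{ij},\qquad a'_{ik}a'_{kj}<0
\qquad\text{if $i\to k\to j$ in $\Gamma$.}
\end{equation}
So $A'$ is a companion of $\Gamma'$, and it represents the same form as $A$. Let $Z$ be a cycle of $\Gamma'$.

\smallskip
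Case 1. \emph{$k$ lies on $Z$.} We show that $Z$ is correct. If $k$ is a source or sink of $Z$, then $Z$ is a non-oriented cycle in both diagrams, with the same product. Otherwise $Z$ contains a path $j\to k\to i$, which contributes a negative factor to the product by \eqref{eq:signs}. If $Z$ is a triangle, then being oriented and being unbalanced are both equivalent to $b'_{ij}>0$. If it is not, then $b_{ij}<b'_{ij}=0$. So $Z-k$ is a cycle of $\Gamma$ in which the path is replaced by an arrow $j\to i$, again with a negative factor. That cycle is correct, hence so is $Z$.

\smallskip
Case 2. \emph{$k\notin Z$, and all neighbors of $k$ in $Z$ lie on one edge $\{i,j\}$.} We may assume that $i\to k\to j$ in $\Gamma$, since otherwise $Z$ is unaffected. If $b_{ij}=0$, then $Z+k$ is a cycle of $\Gamma$, with the path $i\to k\to j$ in place of the arrow $i\to j$. Both contribute positive factors, so $Z$ is correct. If $b_{ij}b'_{ij}>0$, no direction or sign on $Z$ has changed.

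There remains the possibility $b_{ij}<0<b'_{ij}$. Then $Z$ is a cycle in both diagrams, and the mutation reverses one of its arrows and changes the sign of its product. It cannot be oriented in both, so it is incorrect in $\Gamma'$ exactly when it is non-oriented in both. This says that $Z$ is the ring of $\Gamma$ and that $k$ is an ear of weight $b_{ik}b_{kj}>1$ which is not a hub. That is situation (a), and the last assertion follows as well.

\smallskip
Case 3. \emph{$k\notin Z$ cuts $Z$ into $m\ge2$ sectors in $\Gamma'$.} The sectors are correct by Case~1. Each edge between $k$ and $Z$ lies in two sectors, so $Z$ is balanced if and only if the number of oriented sectors is even. If all are oriented, $Z$ is correct by ($*$).

Otherwise some sector $C$ is non-oriented and balanced. By Lemma~\ref{lem:radical}, it is a ring and the only balanced cycle of $\Gamma'$. So the other $m-1$ sectors are oriented and $Z$ is unbalanced, whence $m-1$ is odd. The directions of the edges at $k$ alternate along these sectors, so $k$ is neither a source nor a sink of $C$. By \eqref{eq:Xk}, $X=C-k$ is a ring of $\Gamma$, with $k$ as an ear of weight $1$. If the unbalanced cycle $Z$ is incorrect, it is non-oriented, and (b) holds.
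\end{proof}

\section{Proofs of Main Results}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:standard}}
\label{sec:standard}

We begin with a situation in which semipositivity alone forces the diagram to be standard.

\begin{proposition}
\label{prop:hub}
Let $\Gamma$ be semi-affine with ring $X$. If some hub $k$ is not ordinary, then $\Gamma$ is standard.
\end{proposition}

\begin{proof}
We shrink the ring by mutating at its own vertices. A mutation at a vertex which is neither a source nor a sink of the ring shortens it. If the ring is a cycle with no such vertex, a mutation at a source creates one. So we reach a diagram $\Gamma^\circ$ whose ring is an edge. It is semi-affine by Lemma~\ref{lem:admissible}. All its roots are hubs, adjacent to both ends of the edge.

By Lemma~\ref{lem:flip}, applied to the standard subdiagram $X+k$, the vertex $k$ is a root of $\Gamma^\circ$ and its weight is unchanged. Suppose that this weight is $1$. Then $k$ is not an ear of $X$, so at least two arrows go each way around $X$. Hence the annulus with diagram $X$ has at least two marked points on each circle. Our mutations are flips in this annulus which leave just two bridging arcs. The third sides of the two triangles between them go once around a circle, so they are arcs and not boundary segments. These give two more roots of $\Gamma^\circ$.

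Thus $\Gamma^\circ$ has a root of weight greater than $1$, or at least three roots. By Lemma~\ref{lem:bessel}(ii), no arm contains a tail starting at its root. By Lemma~\ref{lem:tail} all arms are branches, so $\Gamma^\circ$ is standard. The mutations leading back to $\Gamma$ are at ordinary vertices, and Lemma~\ref{lem:flip} shows that $\Gamma$ is standard.
\end{proof}

Now let $\Gamma$ be semi-affine. Every critical diagram contains a ring, so we may assume that $\Gamma$ has a ring $X$, and $X$ is then the ring of any critical subdiagram. If $\Gamma$ is standard, Lemma~\ref{lem:tail} excludes (C1), and Definition~\ref{def:standard}(ii) excludes (C2) and (C3).

Conversely, suppose that $\Gamma$ has no critical subdiagram. By Lemma~\ref{lem:arms} and Proposition~\ref{prop:hub}, we may assume that every root is an ear. An arm which is not a branch contains a tail starting at its root (Lemma~\ref{lem:tail}). By Lemma~\ref{lem:bessel}(ii), this tail forms a diagram (C1) with $X$. So all arms are branches. A root which is not a hub has weight at most $2$ by Lemma~\ref{lem:bessel}(i), and weight $2$ would give (C2). Two such roots on one arrow would give (C3). Hence $\Gamma$ is standard. \qed

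\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:main}

Call a semi-affine diagram \emph{good} if it has no critical subdiagram. This is condition (2) of the theorem.

\begin{proposition}
\label{prop:invariance}
If $\Gamma$ is good, then so is $\Gamma'=\mu_k(\Gamma)$ with the mutated companion.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:standard}, $\Gamma$ has no ring or is standard. So case (a) of Lemma~\ref{lem:admissible} does not occur. Suppose that (b) occurs, with a non-oriented cycle $Z$. By Lemma~\ref{lem:flip}, $\Gamma'$ is standard with respect to the cycle $C=X+k$. The path $Z-X$ lies in one branch and its ends are adjacent to $C$, so it consists of the root $u$ alone. But $u$ is an ear or a hub, so every cycle through $u$ in $C+u$ is oriented. This contradiction shows that $\Gamma'$ is semi-affine.

By Theorem~\ref{th:standard}, it remains to show that $\Gamma'$ is standard if it has a ring $X'$. Suppose that $k$ is ordinary for $X'$. Then $\Gamma$ has the ring $X'_k$, for which $k$ is ordinary. So $\Gamma$ is standard, and so is $\Gamma'$ by Lemma~\ref{lem:flip}. Suppose that $k$ is not ordinary for $X'$. Mutating back at $k$ gives an admissible companion, so case (a) of Lemma~\ref{lem:admissible} does not hold in $\Gamma'$. By Lemma~\ref{lem:arms}, $k$ must be a hub, and Proposition~\ref{prop:hub} applies.
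\end{proof}

\noindent
{\bf Proof of (1) $\Rightarrow$ (2).} An extended Dynkin diagram is semi-affine with the companion given in (F1). It is a ring or contains no ring, so it is good. By Proposition~\ref{prop:invariance}, so is every diagram in its mutation class.

\medskip
\noindent
{\bf Proof of (2) $\Rightarrow$ (1).} Let $\Gamma$ be good. By Proposition~\ref{prop:invariance} its whole mutation class is good, so by (F1) the class contains no Dynkin diagram. By (F3) and Lemma~\ref{lem:radical}, we may assume that $\Gamma$ has an arrow $x\to y$ of weight $4$. Then $\Gamma$ is standard. By flips we turn the triangulation of each branch into a fan at a suitable endpoint of its distinguished side. Each branch becomes a path directed away from its root. Call a good diagram of this shape \emph{normal}.

A normal diagram $\Gamma$ is determined by the weighted tree $\Delta=\Gamma-y$ and its vertex $x$. The radical is spanned by $\delta=v_x\pm v_y$, so the companion is positive definite on $\Delta$, and $\Delta$ is Dynkin. Only $x$ can have degree greater than $2$ in $\Delta$, and every edge of $\Delta$ of weight greater than $1$ contains $x$. Hence there is at most one normal diagram when $\Delta$ is $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ or $B_2$, and there are at most two when $\Delta=B_n$ with $n\ge3$.

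If $\Delta=A_n$, there are at most two roots, each of weight $1$. So $\Gamma$ is the diagram of an annulus. Flipping an ear lengthens the ring, and by repeating this we reach a diagram which is itself a ring.

For the other trees, let $W(\Gamma)$ be the group generated by the reflections $s_i$ on $V/\mathbb R\delta$. A mutation at $k$ conjugates some generators by $s_k$, so it does not change this group. For a normal diagram, $s_x$ and $s_y$ agree on $V/\mathbb R\delta$, so $W(\Gamma)$ is the Weyl group of $\Delta$. Now an extended Dynkin diagram of type $Y_n^{(1)}$ is good, so it too is mutation-equivalent to a normal diagram. By (F1), the tree of that normal diagram is $Y_n$. This settles every $\Delta$ for which there is at most one normal diagram; for $\Delta=B_2$ we take $C_2^{(1)}$.

Finally let $\Delta=B_n$ with $n\ge3$. Both $B_n^{(1)}$ and $C_n^{(1)}$ lead to normal diagrams with this tree, so it suffices to see that they are not mutation-equivalent. Put two vertices $i,j$ in the same block if $d_i/d_j$ is the square of a rational number, or equivalently if the product of the weights along a path from $i$ to $j$ is a square. This partition depends only on the diagram and is preserved by mutations. The blocks have sizes $n$ and $1$ for $B_n^{(1)}$, and sizes $n-1$ and $2$ for $C_n^{(1)}$. So the two classes are different, and they account for both normal diagrams. \qed

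\end{document}
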